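\documentclass[journal,10pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Zero-Error Capacity Can Require \\ Polynomial Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how long a zero-error code must be, as a function of the size $n$ of the input alphabet, in order to come close to the Shannon capacity of the confusability graph. Alon and Lubetzky showed that no fixed length is enough for all graphs, and they conjectured that a length polynomial in $n$ is enough. Their examples have exponentially many vertices, which left open whether a logarithmic length might already suffice. This paper shows that polynomial length is necessary. For every $\epsilon>0$ there is a $\delta>0$ such that, for all large $n$, some graph on $n$ vertices has Shannon capacity at least $n^{1/2-\epsilon}$, while each of its first $n^{\delta}$ strong powers certifies a capacity of at most $n^{1/4+\epsilon}$. Codes of length up to $n^\delta$ thus achieve only about half of the zero-error capacity in bits. The main tool is an upper bound on the independence number of a strong product of polynomially many sparse random graphs and complements of other such graphs. The construction also gives a polynomial lower bound on the block length of zero-error source coding with side information. The conjectured polynomial upper bound remains open.
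\end{abstract}

\begin{IEEEkeywords}
Shannon capacity of a graph, zero-error communication, finite block length, strong product, random graphs
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

This paper studies the block length needed for error-free communication over a channel with $n$ input letters. The channel is described by a graph $G$ in which two letters are adjacent if they can produce the same output. A zero-error code of length $k$ is an independent set in the strong power $G^k$, so the best such code has an effective alphabet of size $a_k(G)=\alpha(G^k)^{1/k}$. As $k$ grows, $a_k(G)$ tends to the Shannon capacity $\Theta(G)$ \cite{shannon}. Our question is the following: How large must $k$ be, in terms of $n$, before $a_k(G)$ is a good approximation of $\Theta(G)$?

\subsection{Motivation and Problem Setting}

For ordinary channel capacity, the corresponding question has a simple answer. Under a capacity-achieving input, the information density of a channel with $n$ inputs has variance $O(\log^2 n)$. A block length of $O(\log^2 n)$ therefore suffices to come within one bit of capacity at any fixed positive error probability.

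At zero error, no explicit bound on the required length is known. The question also has a computational side. Evaluating $a_1(G),a_2(G),\dots$ is the only general way known to approach $\Theta(G)$ from below, and one would like to know when to stop.

Alon and Lubetzky \cite{alon-lubetzky} call $(a_k(G))_{k\ge1}$ the \emph{independence series} of $G$. They proved that no prefix of fixed length approximates the capacity. They observed that their graphs need a number of vertices exponential in the length of the prefix, and they suggested that this is no coincidence. Specifically, they conjectured that the first $n$ terms always approximate $\Theta(G)$ within a factor of two, and that polynomially many terms approximate it within any fixed factor greater than one \cite[Conjectures 3 and 4]{alon-lubetzky}.

This leaves an exponential gap between the examples and the conjectures. To the best of our knowledge, it was consistent with all previous results that $O(\log n)$ terms always give the capacity within a factor of two. This paper rules out every subpolynomial length, even when a polynomial approximation factor is allowed.

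\subsection{Proposed Construction}

The construction uses one classical code \cite{shannon,lovasz}. Let $H$ be a graph on $N$ vertices and let $\overline H$ be its complement. Sending the same vertex once over $H$ and once over $\overline H$ conveys one of $N$ messages without error, because two distinct vertices are non-adjacent in one of the two graphs. Hence
\begin{equation}
\label{eq:diagonal}
\alpha(H\boxtimes\overline H)\ge N .
\end{equation}
For example, the pentagon and its complement each have independence number two, yet together they carry five messages. We call $H$ and $\overline H$ a \emph{matched pair}.

We place many matched pairs on a directed network in which every node has $s$ outgoing and $s$ incoming links. Each link $e$ receives its own sparse random graph $H_e$. The tail of the link holds $H_e$, and the head holds $\overline H_e$. In one use of the channel, the sender picks a node and uses the $2s$ graphs held by that node in parallel.

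A word that visits every node has both halves of every pair, so it benefits from \eqref{eq:diagonal} $s$ times per channel use. The network is chosen so that small sets of nodes contain few links. A short word then benefits from at most three pairs per channel use, however large $s$ is.

The difficulty is to prove that the unmatched halves cannot help one another. A code may combine them in an arbitrary way, and it may use each of them many times. We show that even polynomially many unmatched halves carry only about $\sqrt N$ messages per pair of factors, in place of the $N$ messages of \eqref{eq:diagonal}.

\subsection{Connection with Source Coding}

In zero-error source coding with side information, the encoder partitions $G^k$ into independent sets and names the part that contains the source word \cite{witsenhausen,alon-orlitsky-entropy}. Small independent sets force a high rate, so the same bound limits short source codes. Long source codes can again exploit every matched pair. The construction therefore yields a polynomial lower bound on the block length for this problem as well.

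\subsection{Related Work}

The capacity of a graph need not be attained at any finite length \cite{guo-watanabe}. Alon and Orlitsky \cite{alon-orlitsky-ramsey} used random self-complementary graphs to show that $a_2/a_1$ can be as large as $n^{1/2-o(1)}$. Alon and Lubetzky \cite[Theorem 1]{alon-lubetzky} extended their method. For every fixed $\nu$, they obtained graphs with
\begin{equation}
\label{eq:AL}
\max_{k<\nu}a_k=O(\log n), \qquad a_\nu\ge n^{1/\nu}.
\end{equation}
The long code in \eqref{eq:AL} has only $n$ codewords, so it gives nothing once $\nu\ge\log n$.

A second approach uses the rank bound of Haemers \cite{haemers} over several fields. Alon \cite{alon-union} used it to show that capacity is not additive under disjoint union. Alon and Lubetzky \cite{privileged} used it to construct channels for which only prescribed coalitions of senders have large capacity.

The strongest result on the independence series that we know of follows this second approach. Chen, Chen, Liang, Mao and Zuoning \cite[Theorem 1.1]{chen} showed that, for every fixed $K$ and $\epsilon>0$ and all large $n$, there is an $n$-vertex graph with
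\begin{equation}
\label{eq:chen}
a_{2K}>n^{1/2-\epsilon}\max_{k\le K}a_k .
\end{equation}
They assign a prime to every list of $K$ components, and they fix $K$ before $n$ grows. They leave open the approximation questions for prefixes that grow with $n$. For fixed $K$, the factor in \eqref{eq:chen} is larger than our factor $n^{1/4-2\epsilon}$. The advance in this paper is that $K$ may be a power of $n$.

Our proofs use several established techniques. Placing code symbols on the links of a sparse network is the idea behind Tanner and expander codes \cite{tanner,sipser-spielman}. We fix a maximal set of concentrated coordinates, and then bound a sum over subsets of the other coordinates by spectral norms. This is the blockwise density method of G\"o\"os, Lovett, Meka, Watson and Zuckerman \cite{glmwz}. Its first step also appears in work on sunflowers \cite{alwz}. The property that we require of random graphs is a variant of the two-source extraction property of Chor and Goldreich \cite{chor-goldreich}.

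\subsection{Main Contributions}

\subsubsection{Polynomial Block Length for Channel Coding}

For every $\epsilon>0$, we find constants $\delta>0$ and $C$ with the following property. For all large $n$ and every $1\le K\le n^\delta$, some $n$-vertex graph satisfies
\begin{equation}
\max_{k\le K}a_k\le n^{1/4+\epsilon}, \qquad a_{CK}\ge n^{1/2-\epsilon}.
\end{equation}
The independence series can thus gain a polynomial factor at any prescribed scale up to $n^\delta$. This does not decide the conjectures of \cite{alon-lubetzky}. It shows that their polynomial prefix cannot be replaced by one of length $n^{o(1)}$.

\subsubsection{A Bound for Long Products of Random Graphs}

We bound the independence number of strong products of sparse random graphs and their complements that contain no matched pair. Factors may repeat, and their number may be a power of $N$. The bound is polynomially stronger than any that follows from the Lov\'asz number.

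\subsubsection{Polynomial Block Length for Source Coding}

We exhibit sources with side information, on alphabets of size $n$, for which every zero-error code of length at most $n^\delta$ needs at least $3/2-\epsilon$ times the asymptotically optimal rate.

\subsection{Paper Organization and Notation}

Section \ref{sec:channel} gives the construction and the results for channel coding. Section \ref{sec:source} treats source coding, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendices.

Graphs are finite and simple. Two vertices are \emph{confusable} if they are equal or adjacent, and \emph{separated} otherwise. The independence number of $G$ is $\alpha(G)$. We write $[N]=\{1,\dots,N\}$. Vectors are in boldface and sets are in calligraphic type. The symbols $\log$ and $\ln$ denote logarithms to base two and to the natural base. Entropy in bits is $\mathsf H(\cdot)$, the operator norm is $\|\cdot\|$, and the indicator of an event is $\mathbf 1(\cdot)$.

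\section{Block Length of Zero-Error Channel Codes}
\label{sec:channel}

\subsection{Problem Formulation}

The strong product $G_1\boxtimes\cdots\boxtimes G_k$, also written $\prod_i G_i$, has the tuples $(x_1,\dots,x_k)$ with $x_i\in V(G_i)$ as its vertices. Two tuples are separated exactly when they are separated in at least one coordinate. The product of $k$ copies of $G$ is $G^k$, and
\begin{equation}
a_k(G)=\alpha(G^k)^{1/k},\qquad \Theta(G)=\sup_{k\ge1}a_k(G).
\end{equation}
The best zero-error rate at length $k$ is $\log a_k(G)$ bits per channel use, and the zero-error capacity is $\log\Theta(G)$.

Let $\kappa(n)$ be the least $K$ such that every graph on $n$ vertices satisfies
\begin{equation}
\max_{k\le K}a_k(G)\ge \tfrac12\Theta(G).
\end{equation}
This number is finite, since there are finitely many such graphs. Conjecture 3 of \cite{alon-lubetzky} states that $\kappa(n)\le n$. We seek a lower bound.

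\subsection{Incoherent Families of Graphs}

The construction has two integer parameters, $s\ge2$ and $q\ge8$. We regard $s$ as fixed and $q$ as large. Throughout, we set
\begin{equation}
\label{eq:parameters}
\begin{aligned}
N&=q^{2s^2}, &\qquad \lambda&=q^{s^2+2},\\
M&=q^{10s+7}, & r&=q^{s^2+s+3}.
\end{aligned}
\end{equation}
For large $s$, the numbers $\lambda$ and $r$ are slightly larger powers of $N$ than $\sqrt N$, while $q$ and $M$ are small powers of $N$. Since $11s+10\le16s$, we have
\begin{equation}
\label{eq:Mr}
Mr=q^{s^2+11s+10}\le N^{1/2+8/s}.
\end{equation}

Let $(H_e)_{e\in\mathcal E}$ be graphs on the vertex set $[N]$, with adjacency matrices $A_e$. We will take them to have edge density about $1/q$, so we define the centered matrices
\begin{equation}
\label{eq:W}
W_e(x,y)=qA_e(x,y)-1,\qquad x,y\in[N].
\end{equation}

\begin{defn}[Incoherent Family]
\label{def:incoherent}
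The family $(H_e)_{e\in\mathcal E}$ is \emph{incoherent} if it has the following two properties.
\begin{enumerate}
\item For every $e\in\mathcal E$,
\begin{equation}
\label{eq:spectral}
\|W_e\|\le\lambda .
\end{equation}
\item Let $0\le\ell\le s$, and let $e_0,\dots,e_\ell\in\mathcal E$ satisfy $e_0\notin\{e_1,\dots,e_\ell\}$. Let $\mathbf X=(X_0,\dots,X_\ell)$ be any random vector in $[N]^{\ell+1}$ with $\max_x\Pr(X_0=x)\le1/M$, and let $\mathbf X'$ be an independent copy of $\mathbf X$. Then
\begin{equation}
\label{eq:incoherent}
\Bigg|\mathbb E\prod_{j=0}^{\ell}W_{e_j}(X_j,X_j')\Bigg|\le q^{-s}.
\end{equation}
\end{enumerate}
\end{defn}

In the second property, the labels $e_1,\dots,e_\ell$ may repeat, and the entries of $\mathbf X$ may be dependent in any way. The law of $\mathbf X$ may be chosen with full knowledge of the graphs. The property says that no encoding can make adjacency in one graph correlate with adjacency in a few others, unless it concentrates on few vertices of the first graph.

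\begin{thm}
\label{thm:family}
For every $s\ge2$ there is a $q_0(s)$ such that, whenever $q\ge q_0(s)$ and $|\mathcal E|\le N$, an incoherent family $(H_e)_{e\in\mathcal E}$ exists.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:family}.
\end{IEEEproof}

\subsection{Products Without Matched Pairs}

Definition \ref{def:incoherent} concerns at most $s+1$ graphs at a time. The next theorem, which is the main technical result, turns it into a bound for products with up to $q/8$ factors of each kind.

\begin{thm}
\label{thm:product}
Let $(H_e)_{e\in\mathcal E}$ be incoherent. Let $\mathcal I$ and $\mathcal J$ be disjoint index sets, each of size at most $q/8$. Give each index $i$ a label $e(i)\in\mathcal E$, in such a way that $e(i)\ne e(j)$ for all $i\in\mathcal I$ and $j\in\mathcal J$. Then
\begin{equation}
\label{eq:product}
\alpha\Bigg(\prod_{i\in\mathcal I}\overline H_{e(i)}\ \boxtimes\ \prod_{j\in\mathcal J}H_{e(j)}\Bigg)\le M^{|\mathcal I|}\,r^{|\mathcal J|}.
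\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:product}.
\end{IEEEproof}

The idea of the proof is as follows. A code that violates \eqref{eq:product} has a subcode that is constant on some coordinates and well spread on every set of the others. Draw two words from this subcode, conditioned on their being adjacent in all remaining coordinates of $\mathcal J$. A coordinate $i\in\mathcal I$ separates the two words only if their entries form an edge of the sparse graph $H_{e(i)}$. We show that this has probability at most $2/q$, in spite of the conditioning. To do so, we expand the conditioning into a sum over subsets of $\mathcal J$. Small subsets are controlled by \eqref{eq:incoherent}, and large subsets by \eqref{eq:spectral}. A union bound over $\mathcal I$ then produces two distinct confusable codewords.

\begin{cor}
\label{cor:pair}
For distinct labels $e$ and $f$ of an incoherent family, and for every $k\le q/8$,
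\begin{equation}
a_k(H_e\boxtimes\overline H_f)\le N^{1/2+8/s}.
\end{equation}
\end{cor}
\begin{IEEEproof}
Apply Theorem \ref{thm:product} with $|\mathcal I|=|\mathcal J|=k$, and use \eqref{eq:Mr}.
\end{IEEEproof}

\begin{remark}
The Lov\'asz number $\vartheta$ is multiplicative under strong products and bounds $\alpha$ from above \cite{lovasz}. By \eqref{eq:diagonal},
\begin{equation}
\vartheta(H_e\boxtimes\overline H_f)\,\vartheta(H_f\boxtimes\overline H_e)\ge N^2 .
\end{equation}
So $\vartheta\ge N$ for at least one of these two graphs, whereas Corollary \ref{cor:pair} applies to both. The same holds for every other multiplicative upper bound on $\alpha$.
\end{remark}

\subsection{Graph Construction}

An \emph{$s$-regular network} on the node set $[L]$ is a directed multigraph, with loops allowed, in which every node is the tail of $s$ links and the head of $s$ links. It is \emph{$K$-sparse} if every nonempty set $\mathcal V$ of at most $K$ nodes contains both ends of fewer than $2|\mathcal V|$ links. The following is a standard fact about random regular networks.

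\begin{thm}
\label{thm:network}
For all integers $s\ge2$ and $K\ge1$, there is a $K$-sparse $s$-regular network with $L=16s^2K$ nodes.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:network}.
\end{IEEEproof}

\begin{defn}[Network Graph]
\label{def:network}
Let $1\le K\le q/(8s)$ and $L=16s^2K$. A \emph{network graph} $G$ with parameters $(s,q,K)$ is obtained as follows.
\begin{enumerate}
\item Take a $K$-sparse $s$-regular network on $[L]$ with link set $\mathcal E$, and an incoherent family $(H_e)_{e\in\mathcal E}$.
\item For each node $v$, form the graph
\begin{equation}
G_v=\prod_{e:\,\mathrm{tail}(e)=v}H_e\ \boxtimes\prod_{e:\,\mathrm{head}(e)=v}\overline H_e .
\end{equation}
\item Let $G$ be the disjoint union of $G_1,\dots,G_L$.
\end{enumerate}
\end{defn}

A letter of $G$ consists of a node and $2s$ \emph{entries} from $[N]$, one for each factor of that node. Thus $G$ has $LN^{2s}$ vertices. Since $|\mathcal E|=sL\le2s^2q\le N$, Theorems \ref{thm:family} and \ref{thm:network} show that network graphs exist for all $q\ge q_0(s)$ and all $K$ in the stated range.

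\begin{thm}
\label{thm:gap}
Every network graph $G$ with parameters $(s,q,K)$ satisfies
\begin{equation}
\label{eq:long}
a_L(G)\ge N^s
\end{equation}
and
\begin{equation}
\label{eq:short}
a_k(G)\le L\,N^{s/2+11}\qquad\text{for all }k\le K .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

\subsection{A Polynomial Lower Bound on the Block Length}

We now express Theorem \ref{thm:gap} in terms of the number of vertices.

\begin{thm}
\label{thm:main}
Let $0<\epsilon<1/8$, and put $s=\lceil6/\epsilon\rceil$ and $\delta=1/(5s^3)$. For every sufficiently large $n$ and every integer $1\le K\le n^\delta$, there is a graph $G$ on $n$ vertices with
\begin{equation}
\max_{k\le K}a_k(G)\le n^{1/4+\epsilon}
\end{equation}
and
\begin{equation}
\Theta(G)\ge a_{16s^2K}(G)\ge n^{1/2-\epsilon}.
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $q=\lfloor n^{1/(4s^3+2)}\rfloor$. Because $5s^3>4s^3+2$, for all large $n$ we have $n^\delta\le q/(8s)$ and $q\ge\max\{q_0(s),2s\}$. Take a network graph with parameters $(s,q,K)$. Then $L\le2sq\le q^2\le N$, so the graph has $LN^{2s}\le q^{4s^3+2}\le n$ vertices. In particular, $N\le n^{1/(2s)}$. Theorem \ref{thm:gap} gives
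\begin{equation}
a_k\le N^{s/2+12}\le n^{1/4+6/s}\le n^{1/4+\epsilon}
\end{equation}
for $k\le K$. It also gives, for large $n$,
\begin{equation}
a_L\ge q^{2s^3}=n^{1/2-1/(4s^3+2)-o(1)}\ge n^{1/2-\epsilon}.
\end{equation}

To reach exactly $n$ vertices, add new vertices that are adjacent to all others. This changes no term of the independence series. Indeed, a new letter never separates two codewords, so in any code it can be replaced by a fixed old letter.
\end{IEEEproof}

\begin{cor}
\label{cor:main}
There is an absolute constant $c>0$ such that, for all large $n$, some $n$-vertex graph satisfies
\begin{equation}
\Theta(G)\ge n^{1/5}\max_{k\le n^c}a_k(G).
\end{equation}
In particular, $\kappa(n)>n^c$ for all large $n$.
\end{cor}
\begin{IEEEproof}
Take $\epsilon=1/40$, $c=\delta$ and $K=\lfloor n^\delta\rfloor$ in Theorem \ref{thm:main}.
\end{IEEEproof}

In terms of rates, Theorem \ref{thm:main} gives channels on which every zero-error code of length at most $n^\delta$ achieves at most a fraction
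\begin{equation}
\frac{1/4+\epsilon}{1/2-\epsilon}\le\frac12+4\epsilon
\end{equation}
of the zero-error capacity.

\begin{remark}
The exponent $\delta$ is of order $\epsilon^3$, and we have not optimized it. The proof of Theorem \ref{thm:product} needs the number of factors to be smaller than the inverse edge density $q$. Better constants alone therefore cannot take the method past length $n$, as a counterexample to \cite[Conjecture 3]{alon-lubetzky} would require.
\end{remark}

\section{Zero-Error Source Coding}
\label{sec:source}

\subsection{Existing Results}

Suppose that a sender observes an i.i.d.\ source and that a receiver observes it through a memoryless channel. Join two source letters if they can give the same observation, and call the resulting graph $G$. A block encoder of length $k$ allows recovery without error exactly when it is a proper coloring of $G^k$ \cite{witsenhausen}. An optimal prefix code for the color has expected length within one bit of the entropy of the color. This leads to the normalized chromatic entropy \cite{alon-orlitsky-entropy}
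\begin{equation}
h_k(G)=\frac1k\min_{\phi}\mathsf H\big(\phi(X_1,\dots,X_k)\big),
\end{equation}
where $\phi$ ranges over the proper colorings of $G^k$. We take the $X_i$ to be uniform on $V(G)$.

The sequence $kh_k(G)$ is subadditive, so $h_\infty(G)=\lim_k h_k(G)$ exists. This limit is the complementary graph entropy \cite{koulgi}, whose relation to the Shannon capacity was studied by Marton \cite{marton}. These asymptotic results do not say how large $k$ must be.

\subsection{A Polynomial Lower Bound for Source Coding}

\begin{thm}
\label{thm:source}
Every network graph $G$ with parameters $(s,q,K)$ satisfies
\begin{equation}
\label{eq:source-short}
h_k(G)\ge\Big(\frac{3s}{2}-11\Big)\log N\qquad\text{for all }k\le K
\end{equation}
and
\begin{equation}
\label{eq:source-long}
h_\infty(G)\le s\log N .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:source}.
\end{IEEEproof}

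Given $0<\epsilon<1/2$, take $s\ge11/\epsilon$ and $K=\lfloor q/(8s)\rfloor$, with $q$ large. The source alphabet then has size $n\le q^{4s^3+2}$, so $K\ge n^{1/(5s^3)}$. At every block length up to $K$, the rate is at least $3/2-\epsilon$ times its limiting value.

\section{Conclusions}
\label{sec:conclusion}

This paper shows that approaching the zero-error capacity of a channel with $n$ inputs can require block length $n^{\Omega(1)}$. Shorter codes can miss the Shannon capacity by a factor close to $n^{1/4}$, and they can lose about half of the rate. Zero-error source coding with side information can require polynomial length as well. Both results follow from a bound on long strong products of random graphs without matched pairs. Whether a polynomial length always suffices, as Alon and Lubetzky conjecture, remains open.

\appendices

\section{Proof of Theorem \ref{thm:family}}
\label{app:family}

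Choose the graphs $H_e$ independently, making each pair of vertices an edge independently with probability $1/q$. We show that both properties hold with probability tending to one as $q\to\infty$ with $s$ fixed.

We use Hoeffding's inequality \cite{hoeffding}. If $Z_1,\dots,Z_m$ are independent with mean zero, and $Z_i$ lies in an interval of length $b_i$, then
\begin{equation}
\label{eq:hoeffding}
\Pr\Big(\Big|\sum_iZ_i\Big|>t\Big)\le2\exp\Bigg(-\frac{2t^2}{\sum_ib_i^2}\Bigg).
\end{equation}

\subsection{Proof of \eqref{eq:spectral}}

Let $B$ be the symmetric matrix with zero diagonal and off-diagonal entries $A_e(x,y)-1/q$. Then $W_e=qB-I$. For a unit vector $\mathbf z$,
\begin{equation}
\mathbf z^{\top}B\mathbf z=\sum_{x<y}2z_xz_yB(x,y).
\end{equation}
The terms are independent and have mean zero. The squared lengths of their ranges sum to $4\sum_{x<y}z_x^2z_y^2\le2$. By \eqref{eq:hoeffding},
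\begin{equation}
\Pr\big(|\mathbf z^{\top}B\mathbf z|>2\sqrt N\big)\le2\exp(-4N).
\end{equation}

The unit sphere has a $1/4$-net of size at most $9^N$, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on such a net \cite[Ch.~4]{vershynin}. Hence, with probability at least $1-2N\cdot9^N\exp(-4N)$, every $e\in\mathcal E$ satisfies
\begin{equation}
\|W_e\|\le4q\sqrt N+1=4q^{s^2+1}+1\le\lambda .
\end{equation}

\subsection{Proof of \eqref{eq:incoherent}}

We first prove an estimate for all short sequences of vectors, and then pass to arbitrary distributions by sampling. Let $T=q^{4s+3}$. For labels $e_0,\dots,e_\ell$ as in Definition \ref{def:incoherent}, put
\begin{equation}
\Phi(\mathbf x,\mathbf y)=\prod_{j=0}^{\ell}W_{e_j}(x_j,y_j).
\end{equation}
Every entry of $W_e$ equals $-1$ or $q-1$, so $|\Phi|\le q^{s+1}$. For a sequence $\mathbf x^{(1)},\dots,\mathbf x^{(T)}$ in $[N]^{\ell+1}$, define the average
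\begin{equation}
\bar\Phi=\binom T2^{-1}\sum_{1\le a<b\le T}\Phi\big(\mathbf x^{(a)},\mathbf x^{(b)}\big).
\end{equation}
Call the sequence \emph{collision-free} if $x^{(1)}_0,\dots,x^{(T)}_0$ are distinct.

Fix the labels and a collision-free sequence, and condition on all graphs except $H_{e_0}$. Since $e_0\notin\{e_1,\dots,e_\ell\}$, the factors with $j\ge1$ become constants. The $\binom T2$ terms of the sum involve distinct pairs of distinct vertices of $H_{e_0}$. They are therefore independent with mean zero, and each lies in an interval of length at most $q^{s+1}$. By \eqref{eq:hoeffding},
\begin{align}
\Pr\Big(|\bar\Phi|>\tfrac12q^{-s}\Big)&\le2\exp\Big(-\frac{T(T-1)}{4q^{4s+2}}\Big)\\
&=2\exp\Big(-\frac{(T-1)q}{4}\Big).
\end{align}

There are at most $(s+1)N^{(s+1)(T+1)}$ choices of $\ell$, the labels and the sequence. The logarithm of this number is $O(s^3T\ln q)$, which is $o(Tq)$. So, with probability tending to one,
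\begin{equation}
\label{eq:all-sequences}
|\bar\Phi|\le\tfrac12q^{-s}
\end{equation}
holds simultaneously for all admissible labels and all collision-free sequences.

Fix graphs for which \eqref{eq:all-sequences} holds, and let $\mathbf X$ be any random vector as in Definition \ref{def:incoherent}. Form a sequence from $T$ independent copies of $\mathbf X$. Then $\mathbb E\bar\Phi=\mathbb E\Phi(\mathbf X,\mathbf X')$. The sequence fails to be collision-free with probability at most
\begin{equation}
\binom T2\frac1M\le\frac{T^2}{2M}=\tfrac12q^{-2s-1}.
\end{equation}
Consequently,
\begin{equation}
|\mathbb E\Phi(\mathbf X,\mathbf X')|\le\tfrac12q^{-s}+q^{s+1}\cdot\tfrac12q^{-2s-1}=q^{-s}.
\end{equation}

\section{Proof of Theorem \ref{thm:product}}
\label{app:product}

Let $\mathcal C$ be a nonempty independent set of the product. For $\mathcal S\subseteq\mathcal I\cup\mathcal J$, define the weight
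\begin{equation}
w(\mathcal S)=M^{|\mathcal S\cap\mathcal I|}\,r^{|\mathcal S\cap\mathcal J|}.
\end{equation}
We must show that $|\mathcal C|\le w(\mathcal I\cup\mathcal J)$.

\subsection{Passing to a Well-Spread Subcode}

Call a set $\mathcal F$ of coordinates \emph{heavy} if at least $|\mathcal C|/w(\mathcal F)$ codewords have a common restriction to $\mathcal F$. The empty set is heavy. Choose a heavy set $\mathcal F$ that is maximal under inclusion, and let $\mathcal C'$ consist of the codewords with such a common restriction.

If $\mathcal F=\mathcal I\cup\mathcal J$, then $1=|\mathcal C'|\ge|\mathcal C|/w(\mathcal F)$, which is the claim. Suppose instead that $\mathcal I'=\mathcal I\setminus\mathcal F$ and $\mathcal J'=\mathcal J\setminus\mathcal F$ are not both empty. We derive a contradiction.

Let $\mathbf X$ and $\mathbf X'$ be independent and uniform on $\mathcal C'$. If $\mathcal S\subseteq\mathcal I'\cup\mathcal J'$ is nonempty, then $\mathcal F\cup\mathcal S$ is not heavy. The number of words of $\mathcal C'$ with any given restriction to $\mathcal S$ is thus less than $|\mathcal C|/(w(\mathcal F)w(\mathcal S))$, which is at most $|\mathcal C'|/w(\mathcal S)$. Therefore
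\begin{equation}
\label{eq:spread}
\max_{\mathbf x}\Pr(\mathbf X_{\mathcal S}=\mathbf x)\le\frac1{w(\mathcal S)}.
\end{equation}

Define the random variables
\begin{equation}
Z_{\mathcal S}=\prod_{j\in\mathcal S}W_{e(j)}(X_j,X_j'),\qquad Z_\emptyset=1 .
\end{equation}
Let $\boldsymbol\mu$ be the probability vector of $\mathbf X_{\mathcal S}$. Its squared Euclidean norm is at most its largest entry. The operator norm is multiplicative under tensor products, so \eqref{eq:spectral} and \eqref{eq:spread} give
\begin{equation}
\label{eq:tensor}
|\mathbb EZ_{\mathcal S}|=\Bigg|\boldsymbol\mu^{\top}\Bigg(\bigotimes_{j\in\mathcal S}W_{e(j)}\Bigg)\boldsymbol\mu\Bigg|\le\frac{\lambda^{|\mathcal S|}}{w(\mathcal S)}.
\end{equation}

\subsection{Counting Pairs That Are Confusable on $\mathcal J$}

Consider the nonnegative random variable
\begin{equation}
\label{eq:Y}
Y=\prod_{j\in\mathcal J'}qA_{e(j)}(X_j,X_j')=\sum_{\mathcal S\subseteq\mathcal J'}Z_{\mathcal S},
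\end{equation}
where the second equality follows from \eqref{eq:W}. Put
\begin{equation}
\rho=\frac q8\cdot\frac\lambda r=\frac{q^{-s}}8 .
\end{equation}
The set $\mathcal J'$ has at most $(q/8)^\ell$ subsets of size $\ell$. Hence \eqref{eq:tensor} implies
\begin{equation}
\label{eq:EY}
\mathbb EY\ge1-\sum_{\ell\ge1}\rho^\ell\ge1-2\rho\ge\frac34 .
\end{equation}

\subsection{Counting Pairs That Are Separated on $\mathcal I$}

Fix $i\in\mathcal I'$. By \eqref{eq:Y},
\begin{equation}
\mathbb E[Z_{\{i\}}Y]=\sum_{\mathcal S\subseteq\mathcal J'}\mathbb EZ_{\mathcal S\cup\{i\}}.
\end{equation}
We bound the terms according to the size $\ell$ of $\mathcal S$.
\begin{itemize}
\item Let $\ell\le s$. By \eqref{eq:spread}, each value of $X_i$ has probability at most $1/M$. The label $e(i)$ differs from every label on $\mathcal S$. So \eqref{eq:incoherent} applies, and $|\mathbb EZ_{\mathcal S\cup\{i\}}|\le q^{-s}$.
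\item Let $\ell>s$. Then \eqref{eq:tensor} gives $|\mathbb EZ_{\mathcal S\cup\{i\}}|\le\lambda(\lambda/r)^\ell$.
\end{itemize}
Summing these bounds, and using $q\ge8$ and $s\ge2$, we obtain
\begin{align}
|\mathbb E[Z_{\{i\}}Y]|&\le q^{-s}\sum_{\ell=0}^{s}\Big(\frac q8\Big)^{\ell}+\lambda\sum_{\ell>s}\rho^\ell\\
&\le\frac{s+1}{8^s}+2\lambda\rho^{s+1}\\
&=\frac{s+1}{8^s}+\frac{2q^{2-s}}{8^{s+1}}\le\frac14 .
\end{align}
By \eqref{eq:W} and \eqref{eq:EY}, it follows that
\begin{equation}
\label{eq:one-coordinate}
\mathbb E\big[A_{e(i)}(X_i,X_i')\,Y\big]=\frac{\mathbb EY+\mathbb E[Z_{\{i\}}Y]}{q}\le\frac2q\,\mathbb EY .
\end{equation}

\subsection{The Contradiction}

Suppose that $Y>0$ and $\mathbf X\ne\mathbf X'$. The two words are equal on $\mathcal F$ and adjacent in every coordinate of $\mathcal J'$. As distinct codewords, they must be separated in some coordinate $i\in\mathcal I'$. Being separated in $\overline H_{e(i)}$ means being adjacent in $H_{e(i)}$. Thus, for every outcome,
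\begin{equation}
\label{eq:cover}
Y\le Y\,\mathbf 1(\mathbf X=\mathbf X')+\sum_{i\in\mathcal I'}A_{e(i)}(X_i,X_i')\,Y .
\end{equation}

If $\mathcal J'$ is nonempty, the first term on the right is zero, because adjacency matrices have zero diagonal. If $\mathcal J'$ is empty, then $Y=1$ and $\mathcal I'$ is nonempty, so \eqref{eq:spread} gives $\Pr(\mathbf X=\mathbf X')\le1/M$. In both cases, the first term has expectation at most $\frac14\mathbb EY$.

By \eqref{eq:one-coordinate} and $|\mathcal I'|\le q/8$, the sum in \eqref{eq:cover} also has expectation at most $\frac14\mathbb EY$. Hence $\mathbb EY\le\frac12\mathbb EY$, which contradicts \eqref{eq:EY}.

\section{Proof of Theorem \ref{thm:network}}
\label{app:network}

Choose independent uniform permutations $\pi_1,\dots,\pi_s$ of $[L]$. For each $v\in[L]$ and $j\in[s]$, create a link from $v$ to $\pi_j(v)$. The resulting network is $s$-regular.

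Fix a set $\mathcal V$ of $\ell\le K$ nodes. Exactly $s\ell$ links have their tail in $\mathcal V$. A uniform permutation maps $m\le\ell$ given nodes into $\mathcal V$ with probability
\begin{equation}
\prod_{i=0}^{m-1}\frac{\ell-i}{L-i}\le\Big(\frac\ell L\Big)^m .
\end{equation}
So any given $2\ell$ of these links all have their head in $\mathcal V$ with probability at most $(\ell/L)^{2\ell}$. Using $\binom ab\le(3a/b)^b$, we find that the network fails to be $K$-sparse with probability at most
\begin{align}
\sum_{\ell=1}^K\binom L\ell\binom{s\ell}{2\ell}\Big(\frac\ell L\Big)^{2\ell}
&\le\sum_{\ell=1}^K\Big(\frac{27s^2\ell}{4L}\Big)^{\ell}\\
&\le\sum_{\ell\ge1}\Big(\frac{27}{64}\Big)^{\ell}<1 .
\end{align}

\section{Proof of Theorem \ref{thm:gap}}
\label{app:gap}

\subsection{Proof of \eqref{eq:long}}

For each $\mathbf z\in[N]^{\mathcal E}$, form a word of length $L$ as follows. Its $v$th letter lies in $G_v$, and every factor $H_e$ or $\overline H_e$ of $G_v$ has the entry $z_e$.

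Suppose that $z_e\ne z'_e$. If these two vertices are non-adjacent in $H_e$, the two words are separated at position $\mathrm{tail}(e)$. Otherwise, they are separated at position $\mathrm{head}(e)$. Hence $\alpha(G^L)\ge N^{|\mathcal E|}=N^{sL}$.

\subsection{Proof of \eqref{eq:short}}

Let $k\le K$, and split an independent set of $G^k$ into at most $L^k$ classes according to the sequence of nodes $(v_1,\dots,v_k)$. Each class is an independent set of
\begin{equation}
\label{eq:class}
G_{v_1}\boxtimes\cdots\boxtimes G_{v_k}.
\end{equation}
This product has $sk\le q/8$ factors of the form $H_e$, and equally many of the form $\overline H_e$. Let $\mathcal V=\{v_1,\dots,v_k\}$.

We first assign each link with both ends in $\mathcal V$ to one of its ends, so that every node receives at most three links. By sparsity, every nonempty $\mathcal V'\subseteq\mathcal V$ contains both ends of fewer than $2|\mathcal V'|$ links. These links have fewer than $4|\mathcal V'|$ ends in total, so some node of $\mathcal V'$ lies on at most three of them. Starting with $\mathcal V'=\mathcal V$, give that node its links within $\mathcal V'$, delete it, and repeat.

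Next we mark some factors of \eqref{eq:class}. If the link $e$ is assigned to its tail, mark every occurrence of $H_e$. This case includes loops. If $e$ is assigned to its head and is not a loop, mark every occurrence of $\overline H_e$. Each of the $k$ positions has at most three marked factors. If $H_e$ and $\overline H_e$ both occur in \eqref{eq:class}, then both ends of $e$ lie in $\mathcal V$, so all occurrences of one of the two are marked. The unmarked factors therefore contain no matched pair.

Split the class into at most $N^{3k}$ subclasses according to the entries in the marked factors. Within a subclass these entries are constant. Deleting them gives an independent set of the same size in the product of the unmarked factors. By Theorem \ref{thm:product}, this size is at most $(Mr)^{sk}$. With \eqref{eq:Mr}, we conclude that
\begin{equation}
a_k(G)\le LN^3(Mr)^s\le LN^{s/2+11}.
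\end{equation}

\section{Proof of Theorem \ref{thm:source}}
\label{app:source}

\subsection{Proof of \eqref{eq:source-short}}

In a proper coloring of $G^k$, every color has probability at most $\alpha(G^k)/(LN^{2s})^k$. Therefore
\begin{equation}
h_k(G)\ge\log(LN^{2s})-\log a_k(G),
\end{equation}
and \eqref{eq:source-short} follows from \eqref{eq:short}.

\subsection{Proof of \eqref{eq:source-long}}

Fix $G$ and $0<\beta<1/2$, and let $k\to\infty$. Put $m=\lfloor(1-\beta)k/(LN)\rfloor$. Let $\mathcal T$ be the set of strings of length $Nm$ that contain every element of $[N]$ exactly $m$ times.

The code covers $\mathcal T\times\mathcal T$ by coordinate permutations, in the manner of Ahlswede's covering lemma \cite{ahlswede}. As in \cite{song}, the encoder sends the index of the first match in a shared random list. For fixed $\mathbf y,\mathbf z\in\mathcal T$, a uniform permutation of the coordinates maps $\mathbf y$ to $\mathbf z$ with probability $1/|\mathcal T|$. Let
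\begin{equation}
D=\lceil2|\mathcal T|\ln|\mathcal T|\rceil+1 .
\end{equation}
Then $|\mathcal T|^2\exp(-D/|\mathcal T|)<1$. So there is a list of $D$ permutations such that, for all $\mathbf y,\mathbf z\in\mathcal T$, some member of the list maps $\mathbf y$ to $\mathbf z$. Fix such a list.

A source word of length $k$ has $2sk$ entries. For each link $e$, read off in order the entries that belong to the factor $H_e$, and separately those that belong to $\overline H_e$. This gives $2sL$ strings. Call the word \emph{typical} if every element of $[N]$ occurs at least $m$ times in each string. Each of these counts is binomial with mean $k/(LN)$, so the probability $p_k$ of an atypical word tends to zero.

In a typical word, keep the first $m$ occurrences of each value in each string. For each link $e$, this yields a string $\mathbf y_e\in\mathcal T$ from $H_e$ and a string $\mathbf z_e\in\mathcal T$ from $\overline H_e$. There remain $u=2s(k-LNm)$ \emph{leftover} entries, and $u/(2sk)\to\beta$. The color of a typical word records
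\begin{itemize}
\item the locations and values of its leftover entries;
\item for each link $e$, the index of the first permutation in the list that maps $\mathbf y_e$ to $\mathbf z_e$.
\end{itemize}
Every atypical word receives a color of its own.

To check that this coloring is proper, take two distinct typical words of the same color. If their node sequences differ, then in some position they lie in different parts $G_v$ of the disjoint union, and so they are separated. Otherwise, their kept entries occupy the same locations and their leftover entries agree. Then $(\mathbf y_e,\mathbf z_e)\ne(\mathbf y_e',\mathbf z_e')$ for some link $e$. The same permutation maps $\mathbf y_e$ to $\mathbf z_e$ and $\mathbf y'_e$ to $\mathbf z'_e$. Hence the two words show the same pair of distinct values in a factor $H_e$ and in a factor $\overline H_e$. One of these two factors separates them.

The entropy of the color is at most
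\begin{equation}
1+\log\Bigg(\binom{2sk}{u}N^uD^{sL}\Bigg)+p_k\,k\log(LN^{2s}).
\end{equation}
Here $\log D\le Nm\log N+O(\log k)$ and $LNm\le k$. Dividing by $k$ and taking the limit gives
\begin{equation}
h_\infty(G)\le s\log N+2s\big(\mathsf H_{\mathrm b}(\beta)+\beta\log N\big),
\end{equation}
where $\mathsf H_{\mathrm b}$ is the binary entropy function. Letting $\beta\to0$ proves \eqref{eq:source-long}.

\end{document}
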